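\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\def\td{{\rm td}}
\def\bar{\overline}
\def\A{{\mathbb A}}
\def\Proj{{\mathbb P}}
\def\KK{{\mathbb K}}
\def\W{{\mathcal W}}
\def\U{{\mathcal U}}
\def\OO{{\mathcal O}}
\def\n{\noindent}

\title{Points of small transcendence degree on varieties with an application to the Bounded Height Conjecture for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\subset K$ be algebraically closed fields of any characteristic, with $K/k$ of finite positive transcendence degree, and let $Y\subseteq K^n$ be a variety. For each $m$ we determine the smallest Zariski closed subset of $Y$ outside which the points of transcendence degree at most $m$ over $k$ have bounded Weil height. We then settle the Bounded Height Conjecture of Chatzidakis, Ghioca, Masser and Maurin, which was known for plane curves in characteristic $0$. It is true for curves and for hypersurfaces in every $K^n$, and it has counterexamples in each dimension from $2$ to $n-2$. In those dimensions our first theorem is the corrected statement.
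\end{abstract}

\section{Introduction}

Suppose $k$ is an algebraically closed field, $K$ is the algebraic closure of $k(t_1,\dots,t_r)$, and $Y\subseteq K^n$ is a variety of codimension $m$. We expect an $m$-dimensional variety defined over $k$ to meet $Y$ in finitely many points. As that variety changes we obtain all the points of $Y$ of transcendence degree at most $m$ over $k$. Do these points have bounded height? If not, how much of $Y$ must be discarded before they do?

Chatzidakis, Ghioca, Masser and Maurin proposed an answer in Conjecture~1.8 of \cite{cgmm}, their Bounded Height Conjecture. It should be enough to discard the unexpectedly large intersections of $Y$ with varieties defined over fields of transcendence degree at most $1$ over $k$. They verified this for a class of curves. Ghioca, Masser and Zannier \cite{gmz} proved it for all plane curves in characteristic $0$, and we know of no later case.

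In Theorem \ref{main} we answer both questions for every $Y$ in every characteristic. We define the $m$-degenerate subvarieties of $Y$ by a condition on transcendence degrees. Their union is Zariski closed, the height is bounded on the points in question outside it, and no smaller closed set has this property. In Theorem \ref{true} we deduce the conjecture when $\dim Y$ is $1$ or $n-1$. Theorem \ref{false} shows that it fails in all the dimensions in between. The smallest counterexample is the plane
$$x_2=t_1x_1+t_2,\qquad x_4=t_3x_3+t_4$$
in $K^4$, intersected with the surfaces $x_3=x_1^N$, $x_4=x_2^N$.

One step of our proof resembles the method by which Ghioca, Marker and Steinhorn \cite{gms} find points with algebraically independent coordinates on curves. They use a point of large height as a substitute for a generic point, and they pass largeness of height between coordinates that are algebraic over one another. In the limit, this comparison says that the elements whose height is negligible beside that of a given point form an algebraically closed field, over which the point is transcendental. We show that if the point has small transcendence degree, then this field contains parameters that force a degeneracy. To find them we construct an auxiliary polynomial of negligible height in positive characteristic, and turn its Taylor series into an algebraic variety. One case of the converse, like \cite{gms}, involves choosing a coordinate of large height. We do not use the theorem of \cite{gmz}.

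Heights and the auxiliary polynomial occupy \S\ref{heights}. The passage from power series to varieties is made in \S\ref{formal}. Theorem \ref{main} is proved in \S\ref{MT}, and \S\ref{BHC} is devoted to the conjecture. We fix $k\subset K$ and a transcendence base $t=(t_1,\dots,t_r)$ of $K/k$, with $r\ge1$. Varieties are irreducible and closed in affine space. For a field $F$ and a tuple $a$, we write $\bar F$ for the algebraic closure and $\td(a/F)$ for the transcendence degree of $F(a)/F$. The {\em locus} of $a$ over an algebraically closed field is the smallest variety defined over that field that contains $a$. For $Y\subseteq K^n$ we put
$$Y_{\le m}=\{P\in Y:\td(P/k)\le m\}.$$

\section{Preliminaries on heights and degrees}\label{heights}

The prime divisors of $\Proj^r$, weighted by their degrees, give valuations of $k(t)$ that satisfy the product formula. Extend them to finite extensions of $k(t)$ with the usual normalized weights $n_v$. The height of $a=(a_1,\dots,a_l)\in K^l$ is
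$$h(a)=\sum_v n_v\max(0,-v(a_1),\dots,-v(a_l)).$$
The height of a polynomial is the height of its tuple of coefficients. The following properties are standard; see Chapter 1 of \cite{bg}. The last two come from Gauss's lemma.

\begin{Fact}\label{facts}
\begin{enumerate}[i)]
\item $\max h(a_i)\le h(a)\le\sum h(a_i)$ and $h(t)=1$. Also $h(1/b)=h(b)$ for $b\in K^\times$.
\item If each entry of $b$ is a polynomial over $k$ of degree at most $D$ in $a$ and at most $D'$ in $a'$, then $h(b)\le Dh(a)+D'h(a')$.
\item $h(a_1^N,\dots,a_l^N)=Nh(a)$ for $N\ge1$.
\item If $b$ is a root of a nonzero $Q\in K[X]$, then $h(b)\le h(Q)$.
\item If $b\in K$ and $\Phi\in k[X,T_1,\dots,T_r]$ is irreducible with $\Phi(b,t)=0$, then $h(b)=\deg_T\Phi/\deg_X\Phi$.
\end{enumerate}
\end{Fact}

By i) and v), bounded height has the same meaning here as in \cite{gms} and \cite{gmz}. We need one lower bound, which is in the spirit of \cite{ghioca}.

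\begin{Lemma}\label{liouville}
Let $R\in k[T_1,\dots,T_r,X_1,\dots,X_j]$ and $c\in K^j$. If $R(t,c)=0$ and the polynomial $R(T,c)$ is nonzero, then $h(c)\ge 1/(j\deg R)$.
\end{Lemma}

\begin{proof}
Substitute $t_1,t_2,\dots$ for $T_1,T_2,\dots$ in $R(T,c)$, one at a time, and suppose that the result first becomes zero at $t_l$. Let $k'$ be the algebraic closure of $k(t_i:i\ne l)$. Then $t_l$ is a root of a nonzero polynomial whose coefficients are polynomials in $c$ over $k'$ of degree at most $\deg R$. Let $h'$ be the height on $K$ given by $k'$ and $t_l$. For $b$ and $\Phi$ as in v), the irreducible factors of $\Phi$ in $k'[X,T_l]$ are conjugate, so $h'(b)=\deg_{T_l}\Phi/\deg_X\Phi\le h(b)$. Hence
$$1=h'(t_l)\le \deg R\cdot h'(c)\le\deg R\sum h(c_i)\le j\deg R\cdot h(c).\qedhere$$
\end{proof}

For $P\in K^n$ let $V_P\subseteq\A^n$ and $S_P\subseteq\A^{n+r}$ be the loci of $P$ and $(P,t)$ over $k$. Thus $\dim S_P=r$. Let $m=\dim V_P$. Let $R_D$ be the $k$-span of the monomials of degree at most $D$ in $P$, and let $R_{D,D'}$ be the span of their products with the monomials of degree at most $D'$ in $t$. For large $D$ and $D'$ the dimensions of these spaces are given by the Hilbert polynomials of the closures of $V_P$ in $\Proj^n$ and of $S_P$ in $\Proj^n\times\Proj^r$. Their terms of top degree are
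\begin{equation}\label{hilbert}
\deg V_P\,\frac{D^m}{m!}\qquad\hbox{and}\qquad\sum_{j=0}^r a_j\frac{D^j\,D'^{\,r-j}}{j!\,(r-j)!},
\end{equation}
where $a_j$ is the intersection number of $S_P$ with $j$ general hyperplanes from $\Proj^n$ and $r-j$ from $\Proj^r$ (see \cite{vdw}). In particular $a_0=[k(P,t):k(t)]$, and $a_j\le\deg S_P$ by B\'ezout's theorem. We also have
\begin{equation}\label{a0}
a_0\,h(P)\le n\deg S_P.
\end{equation}
To see this, let $b$ be a coordinate of $P$ and take $\Phi$ as in v). The linear projection of $S_P$ to the hypersurface $\Phi=0$ has degree $a_0/\deg_X\Phi$. So $\deg S_P\ge a_0\deg\Phi/\deg_X\Phi\ge a_0h(b)$.

The next lemma produces an equation for $t$ over $\bar{k(P)}$ whose height is much smaller than that of $P$. As in Stepanov's method \cite{bombieri}, the count of dimensions exploits linear independence over a field of $q$th powers.

\begin{Lemma}\label{aux}
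Let $\Delta\ge1$, let $0<\epsilon\le1$, and let $\kappa>r!\,2^r(n+2^r)\Delta\epsilon^{-r}$ be an integer. Suppose that $k$ has characteristic $p>0$ and that $P\in K^n$ satisfies $\deg S_P\le\Delta\deg V_P$ and $h(P)\ge\kappa$. Then there is $Q\in\bar{k(P)}[T_1,\dots,T_r]$ such that
$$\deg Q\le\kappa,\qquad h(Q)\le\epsilon h(P),\qquad Q(t)=0,$$
and some first partial derivative of $Q$ is nonzero at $t$.
\end{Lemma}

\begin{proof}
Let $F=\bar{k(P)}$, let $q$ be a large power of $p$ and let $D=\lfloor\epsilon q\rfloor$. Consider the $k$-linear map
$$(c_\beta)_{|\beta|\le\kappa}\mapsto\sum_\beta c_\beta t^{q\beta},\qquad c_\beta\in R_D.$$
By (\ref{hilbert}), as $q\to\infty$ its domain has dimension at least
\begin{equation}\label{source}
q^m\Big(\frac{\kappa^r}{r!}\cdot\frac{\epsilon^m}{m!}\deg V_P+o(1)\Big).
\end{equation}
Its image $I$ lies in $F(t)^q$. Since $F$ is perfect, $[F(t):F(t)^q]=q^{r-m}$. Hence there are $q^{r-m}$ monomials $t^\gamma$, with all exponents less than $q$, that are linearly independent over $F(t)^q$. The sum of the spaces $It^\gamma$ is direct, and it lies in $R_{D,2\kappa q}$ because $\kappa\ge r$. By (\ref{a0}) we have $a_0\le n\deg S_P/\kappa$, so
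\begin{align*}
\dim I&\le q^m\Big(\sum_j a_j\frac{\epsilon^j(2\kappa)^{r-j}}{j!\,(r-j)!}+o(1)\Big)\\
&\le q^m\Big(\frac{\kappa^r}{r!}\cdot\frac{2^r(n+2^r)\Delta}{\kappa}\deg V_P+o(1)\Big).
\end{align*}
As $m\le r$, the choice of $\kappa$ makes this smaller than (\ref{source}) for large $q$. Let $(c_\beta)$ be a nonzero element of the kernel. Then $\sum c_\beta^{1/q}T^\beta\in F[T]$ vanishes at $t$ and has height at most $Dh(P)/q\le\epsilon h(P)$.

Among the nonzero polynomials in $F[T]$ that vanish at $t$ and have height at most $\epsilon h(P)$, choose $Q$ of least degree. It is not a $p$th power, so one of its partial derivatives is a nonzero polynomial. That derivative has height at most $h(Q)$. By minimality it does not vanish at $t$.
\end{proof}

\section{Formal hypersurfaces}\label{formal}

The degree in Lemma \ref{aux} grows as $\epsilon$ shrinks, so in the limit we will have only a power series. In this section we recover an algebraic relation from it. The statement is in the tradition of Ax's work on algebraic and formal subvarieties \cite{ax}, although no group is present.

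If $\sigma$ is a ring homomorphism and $\tau$ is a power series, $\tau^\sigma$ is the result of applying $\sigma$ to the coefficients of $\tau$. Let $M$ be a field and let $z$ and $y$ be $e$-tuples of variables. A {\em shift} on $M$ is a ring homomorphism $E_z:M\to M[[z]]$ such that
$$E_0(a)=a\quad\hbox{and}\quad E_z(a)^{E_y}=E_{y+z}(a)\qquad\hbox{for }a\in M.$$
This is the same as a system of $e$ commuting iterative Hasse derivations. Its field of constants is $C=\{a:E_z(a)=a\}$.

We recall why $E_z(M)$ and $M$ are linearly disjoint over $C$. Suppose that $\sum\lambda_jE_z(a_j)=0$ is a shortest relation with $\lambda_j\in M$, $\lambda_1=1$ and the $a_j$ linearly independent over $C$. Apply $E_y$ to the coefficients and replace $z$ by $z-y$, to get $\sum E_y(\lambda_j)E_z(a_j)=0$. The coefficient of a nonconstant monomial in $y$ is a shorter relation, so it is trivial. Thus each $\lambda_j\in C$, and setting $z=0$ gives a contradiction.

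\begin{Proposition}\label{algebraize}
Let $E_z$ be a shift on $M$ with constants $C$. Let $t\in M^r$, where $r\ge e$, and put $\theta(z)=E_z(t)-t$. Suppose that $\theta_j(z)=z_j$ for $j\le e$ and that $t$ is algebraic over $C(t_1,\dots,t_e)$. Let $f\in M[[\zeta_1,\dots,\zeta_r]]$ have zero constant term and nonzero linear part, and suppose
\begin{equation}\label{horizontal}
f^{E_y}(\zeta)=f(\theta(y)+\zeta).
\end{equation}
If $K_0\subseteq\bar M$ is an algebraically closed field containing $t$ and the coefficients of $f$, then $\td(t/K_0\cap\bar C)<r$.
\end{Proposition}

We keep these hypotheses for the rest of the section. Let $L\supseteq\bar M$ be a field and let $s$ be a finite tuple of further variables. Call $\tau\in L[[z,s]]^r$ {\em admissible} if
\begin{enumerate}[a)]
\item each $\tau_j$ is algebraic over $L(z,s)$;
\item $\tau(z,0)=\theta(z)$;
\item $f(\tau)=0$.
\end{enumerate}
Both $L$ and $s$ are allowed to vary. Put $\rho(\tau)=\td(\tau/M)$. The tuple $\theta$ is admissible: a) holds because $E_z(t)$ is algebraic over $C(t_1+z_1,\dots,t_e+z_e)$, and c) is (\ref{horizontal}) at $\zeta=0$.

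An algebraic power series lies in the henselization of $L[z,s]$ at the origin, so its coefficients lie in a finitely generated field. Given an admissible $\tau$, we let $L_0\subseteq L$ be a finitely generated field containing the coefficients of $\tau$ and of equations witnessing a). We will also use the following remark.

\medskip\n $(*)$ {\em If two subfields $F_1,F_2$ of a field are algebraically independent over a common subfield $F_0$, and $\tau$ is a tuple of power series over $F_1$, then $\td(\tau/F_2)=\td(\tau/F_0)$.}

\medskip\n Indeed, $\bar F_1$ and $\bar F_2$ are linearly disjoint over $\bar F_0$. Expanding a relation for $\tau$ over $\bar F_2$ in a basis of $\bar F_2/\bar F_0$ therefore gives relations over $\bar F_0$.

\begin{Lemma}\label{proper}
If $\tau$ is admissible, then $\rho(\tau)<r$.
\end{Lemma}

\begin{proof}
Suppose $\tau_1,\dots,\tau_r$ are algebraically independent over $M$. The field $G=ML_0(z,s,\tau)$ has finite transcendence degree $g$ over $M$. Give it the valuation measuring order of vanishing at the origin. The residue field contains $ML_0$ and the ratios of the variables, so by a) it has transcendence degree at least $g-1$ over $M$.

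The linear part of $f$ involves some $\zeta_l$. By c) and the implicit function theorem, $\tau_l$ is a power series over $M$, without constant term, in the other $\tau_j$. In particular $r\ge2$, and $G_1=M(\tau_j:j\ne l)$ is dense in $M(\tau)$. So these two fields have the same residue field. The valuation is nontrivial on $G_1$, so this residue field has transcendence degree at most $r-2$ over $M$. The residue field of $G$ then has transcendence degree at most $(r-2)+(g-r)=g-2$, a contradiction.
\end{proof}

\begin{Lemma}\label{move0}
If $\tau$ is admissible, there is an admissible $\tau'$ with $\rho(\tau')=\td(t+\tau/K_0)$.
\end{Lemma}

\begin{proof}
Let $L_1=K_0L_0$, let $b$ be a separating transcendence base of $L_1/K_0$, and let $s'$ be a tuple of new variables of the same length. By Hensel's lemma there is a $K_0$-homomorphism $\sigma:L_1\to L_1[[s']]$ with $\sigma(b)=b+s'$ that is the identity modulo $s'$. Let $\tau'=\tau^\sigma\in L[[z,s,s']]^r$.

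The field $\sigma(L_1)$ is algebraic over $K_0(b+s')$, which gives a). Setting $s'=0$ recovers $\tau$, which gives b). Since $f^\sigma=f$, we have c). Finally $b+s'$ is algebraically independent over $L$, so $\sigma(L_1)$ and $\bar M$ are algebraically independent over $K_0$. By $(*)$,
$$\rho(\tau')=\td(\tau^\sigma/K_0)=\td(\tau/K_0)=\td(t+\tau/K_0).\qedhere$$
\end{proof}

\begin{Lemma}\label{moveC}
If $\tau$ is admissible, there is an admissible $\tau'$ with $\rho(\tau')=\td(t+\tau/C)$.
\end{Lemma}

\begin{proof}
If $e=0$, then $C=M$ and we take $\tau'=\tau$. Suppose $e>0$. Let $L_1=ML_0$ and let $b$ be a transcendence base of $L_1/M$. Extend $E_y$ to a homomorphism $M(b)\to M(b)[[y]]$ fixing $b$. Complete the fraction field of $M(b)[[y]]$ with respect to order of vanishing at the origin. Our homomorphism extends to an embedding $\sigma$ of $L_1$ into a finite extension $\Omega$ of this completion.

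The valuation ring $\OO$ of $\Omega$ is a complete discrete valuation ring whose maximal ideal contains $y$. It contains $\sigma(L_1)$, because it is integrally closed and contains the field $\sigma(M(b))$. The substitution $z\mapsto z-y$ is a continuous $\OO$-automorphism of the complete local ring $\OO[[z,s]]$. In this ring put
$$\tau'(z,s)=\theta(y)+\tau^\sigma(z-y,s).$$
We regard $\tau'$ as a series over $\bar\Omega\supseteq\bar M$.

Applying $\sigma$ and the substitution to equations for $\tau$ gives a). By the definition of a shift, $\theta^\sigma(z)=\theta(y+z)-\theta(y)$, which gives b). By (\ref{horizontal}),
$$f(\tau')=f^\sigma(\tau^\sigma(z-y,s))=f(\tau)^\sigma(z-y,s)=0.$$
So $\tau'$ is admissible.

The fields $\sigma(M)$ and $M$ are linearly disjoint over $C$, the tuple $b$ is algebraically independent over $M[[y]]$, and $\sigma(L_1)$ is algebraic over $\sigma(M)(b)$. Hence $\sigma(L_1)$ and $M$ are algebraically independent over $C$. Since $t+\tau'=(t+\tau)^\sigma(z-y,s)$, we conclude from $(*)$ that
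$$\rho(\tau')=\td((t+\tau)^\sigma/M)=\td((t+\tau)^\sigma/C)=\td(t+\tau/C).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{algebraize}]
Choose an admissible $\tau$ with $\rho(\tau)$ maximal, and let $\Sigma$ be the locus of $t+\tau$ over $\bar M$. The loci of $t+\tau$ over $K_0$ and over $\bar C$ contain $\Sigma$. By Lemmas \ref{move0} and \ref{moveC} they have dimension at most $\dim\Sigma$, so they equal $\Sigma$. The smallest field of definition of $\Sigma$ is therefore contained in $K_0\cap\bar C$. We have $t\in\Sigma$ because $\tau(0,0)=0$, and $\dim\Sigma<r$ by Lemma \ref{proper}.
\end{proof}

\section{Main theorem}\label{MT}

Let $W\subseteq K^n$ be a variety and let $w$ be a generic point of $W$ over $K$. Put
$$\delta(W)=\td(w/k)-\dim W=r-\td(t/k(w)).$$
This is the codimension of $W$ in the smallest variety defined over $k$ that contains it.

\begin{Definition}
We say that $W$ {\em splits} if there is a tuple $u$, algebraic over $k(w)$, such that
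$$\td(u/K)<\min(\td(u/k),\dim W).$$
We say that $W$ is {\em $m$-degenerate} if $\dim W>0$ and either $\delta(W)<m$, or $\delta(W)=m$ and $W$ splits.
\end{Definition}

\n So $W$ splits when its image under some algebraic map defined over $k$ is smaller than both $W$ and the target would allow. We begin with the easier direction.

\begin{Proposition}\label{unbounded}
If $W$ is $m$-degenerate and $U\subseteq W$ is nonempty and open, then $U_{\le m}$ has unbounded height.
\end{Proposition}

\begin{proof}
We start with an observation. Let $W'$ be a variety over $K$, let $U'\subseteq W'$ be nonempty and open, and let $\phi:W'\to\A^{\dim W'}$ be a dominant map given by polynomials over $k$. On the smallest variety over $k$ containing $W'$, the generic fiber of $\phi$ has dimension $\delta(W')$. Hence every $a$ in some nonempty open subset of $K^{\dim W'}$ equals $\phi(P')$ for some $P'\in U'$ with $\td(P'/k(a))\le\delta(W')$.

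Let $d=\dim W$. We may assume that $w_1,\dots,w_d$ are algebraically independent over $K$.

\smallskip\n{\bf case 1} $\delta(W)<m$.

Apply the observation to the projection of $W$ to the first $d$ coordinates. For any $B$, the points $a\in K\times k^{d-1}$ with $h(a_1)>B$ are Zariski dense. So there is $P\in U$ with $h(P)>B$ and $\td(P/k)\le1+\delta(W)\le m$.

\smallskip\n{\bf case 2} $\delta(W)=m$ and $W$ splits.

Passing to a subtuple of a witness, we obtain $u=(u_1,\dots,u_j)$ with $j\le d$ that is algebraic over $k(w)$, algebraically independent over $k$, and algebraically dependent over $K$. Choose a nonzero polynomial $R$ over $k$ with $R(t,u)=0$. Then $R(T,u)\ne0$. Let $\mu$ be transcendental over $K(w)$ and let $W'$ be the locus of $(w,u,\mu)$ over $K$. We have $\dim W'=d+1$ and $\delta(W')=m$. For $N\ge1$ let
$$\phi(w,u,\mu)=(w_1-\mu u_1^N,\dots,w_j-\mu u_j^N,w_{j+1},\dots,w_d,\mu).$$
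This map is dominant. Otherwise its entries would satisfy a relation not divisible by the last variable, and setting $\mu=0$ would give a relation among $w_1,\dots,w_d$.

By the observation there is $(P,c,\lambda)\in W'$ with image in $k^{d+1}$ such that $P\in U$, $R(T,c)\ne0$, $\lambda\ne0$ and $\td(P/k)\le m$. Each $c_i^N$ is a linear polynomial in $P$ over $k$. By Lemma \ref{liouville},
$$h(P)\ge Nh(c)\ge N/(j\deg R),$$
and $N$ was arbitrary.
\end{proof}

\begin{Theorem}\label{main}
Let $Y\subseteq K^n$ be Zariski closed, let $m\ge0$, and let $Y^{[m]}$ be the union of the $m$-degenerate subvarieties of $Y$.
\begin{enumerate}[i)]
\item $Y^{[m]}$ is a union of finitely many $m$-degenerate subvarieties. In particular it is closed.
\item $Y_{\le m}\setminus Y^{[m]}$ has bounded height.
\item If $Y'$ is closed and $Y_{\le m}\setminus Y'$ has bounded height, then $Y'\supseteq Y^{[m]}$.
\end{enumerate}
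\end{Theorem}

The proof takes three lemmas about a single variety $W$. In them $\W\subseteq\A^{n+r}$ is the locus of $(w,t)$ over $k$, $\Delta=\deg\W$, and $e=\td(t/k(w))=r-\delta(W)$. The first assertion below is a form of the Zilber--Pink theorem of \cite{cgmm}.

\begin{Lemma}\label{open}
There is a nonempty open $U_0\subseteq W$ such that $\td(P/k)\ge\delta(W)$ for all $P\in U_0$, and $\deg S_P\le\Delta\deg V_P$ whenever equality holds.
\end{Lemma}

\begin{proof}
Choose a nonempty open $\W_0\subseteq\W$, defined over $k$, on which all fibers of the projection to $\A^n$ have dimension at most $e$. Let $U_0=\{P\in W:(P,t)\in\W_0\}$. For $P\in U_0$ we have $r-\td(P/k)=\td(t/k(P))\le e$, which is the first assertion. If equality holds, then $\W_0\cap(V_P\times\A^r)$ has dimension at most $r$. So $S_P$ is an irreducible component of $\W\cap(V_P\times\A^r)$. By B\'ezout's inequality (\cite{fulton}, Example 12.3.1), the degrees of the components of this intersection add up to at most $\Delta\deg V_P$.
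\end{proof}

Next we show that a witness to splitting need not be algebraic over the point.

\begin{Lemma}\label{cut}
Let $k_0\subseteq k$ be an algebraically closed field over which $\W$ is defined, and let $(x,t)$ be a generic point of $\W$ over $k_0$ in some extension of $k_0$. Suppose there is a finite tuple $u$ with
$$\td(x/k_0(u,t))>0,\qquad\td(t/k_0(u))<r,\qquad\td(t/k_0(u,x))=e.$$
Then $W$ splits.
\end{Lemma}

\begin{proof}
Let $u'\subseteq u$ be a transcendence base of $k_0(x,u)/k_0(x)$ and let $k'=\bar{k_0(u')}$. By the third condition $u'$ is algebraically independent over $k_0(x,t)$. Thus over $k'$ the point $(x,t)$ is generic in $\W$, the tuple $u$ is algebraic over $x$, the tuple $x$ is not algebraic over $(u,t)$, and $t$ is algebraically dependent over $u$.

These statements concern the locus of $(x,t,u)$ over $k'$. They say that it projects dominantly to $\W$ and that the dimensions of its coordinate projections satisfy certain equations and inequalities. Together with irreducibility, they are constructible conditions over $k_0$ on the coefficients of its defining equations. By the Nullstellensatz some variety defined over $k_0$ satisfies them. We may take a generic point of that variety over $k$ of the form $(w,t,u^*)$. Then $u^*$ witnesses that $W$ splits.
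\end{proof}

The last lemma is the heart of the proof. Normalized heights on ultraproducts, which we use here, come from the theory of globally valued fields \cite{gvf}, but we need no results from that theory.

\begin{Lemma}\label{bounded}
Let $m=\delta(W)$. If $U_{\le m}$ has unbounded height for every nonempty open $U\subseteq W$, then $W$ splits.
\end{Lemma}

\begin{proof}
Fix finitely many generators of the ideal of $\W$, and let $A\subseteq k$ be the ring generated by their coefficients. List as $g_1,g_2,\dots$ the polynomials over $A$ that do not vanish identically on $\W$. For $i\ge1$ let $\kappa_i$ be as in Lemma \ref{aux} for $\epsilon=1/i$. By hypothesis and Lemma \ref{open}, there is a point $P_i$ such that
\begin{enumerate}[1)]
\item $(P_i,t)$ is a zero of the generators but not of $g_1\cdots g_i$;
\item $\dim V_{P_i}=m$ and $\deg S_{P_i}\le\Delta\deg V_{P_i}$;
\item some coordinate of $P_i$ has height at least $i\kappa_i$.
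\end{enumerate}

\n{\bf step 1} Passing to positive characteristic.

We claim that there are an algebraically closed field $k_i$ of positive characteristic, a homomorphism $A\to k_i$, and a point with coordinates in $K_i=\bar{k_i(t)}$ satisfying 1)--3) over $k_i$. If $k$ has positive characteristic, take $k_i=k$. Otherwise choose a finitely generated $A$-algebra $A_i\subseteq k$ containing the coefficients of equations for $S_{P_i}$ and $V_{P_i}$, and of the polynomial $\Phi$ of Fact \ref{facts} v) for the coordinate in 3). Over a nonempty open subset of ${\rm Spec}\,A_i$, specialization preserves the following:
\begin{itemize}
\item the geometric integrality, dimension and degree of $S_{P_i}$ and $V_{P_i}$;
\item the dominance of the projections of $S_{P_i}$ to $V_{P_i}$ and to $\A^r$;
\item the absolute irreducibility of $\Phi$ and its degrees in $X$ and in $T$;
\item the vanishing on $S_{P_i}$ of $\Phi$ and the generators, and the nonvanishing of $g_1\cdots g_i$.
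\end{itemize}
This open set has a point with finite residue field. Let $k_i$ be the algebraic closure of that field, and take a generic point of the specialization of $S_{P_i}$. This proves the claim. From now on $P_i$ denotes the point in $K_i^n$.

Let $\U$ be a nonprincipal ultrafilter on the positive integers, let $\KK=\prod K_i/\U$, and let $x\in\KK^n$ be the class of $(P_i)$. The nonzero elements of $A$ occur among the $g_i$, so $A$ embeds in $\prod k_i/\U$. Extend this embedding to the algebraic closure $k_0\subseteq k$ of the fraction field of $A$. By 1), $(x,t)$ is a generic point of $\W$ over $k_0$.

\smallskip\n{\bf step 2} The field of negligible elements.

Let $K_0\subseteq\KK$ consist of the classes of the sequences $(a_i)$ with
$$\lim_{\U}h(a_i)/h(P_i)=0.$$
By Fact \ref{facts} i), ii) and iv), $K_0$ is an algebraically closed field. It contains $k_0(t)$ because $h(P_i)\to\infty$. By i), some coordinate of $x$ is not in $K_0$.

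\smallskip\n{\bf step 3} A shift that fixes $x$.

Let $C_i=\bar{k_i(P_i)}$ and $M_i=C_i(t)$. By 2), $M_i/C_i$ has transcendence degree $e$. As $C_i$ is perfect, $t$ contains a separating transcendence base. After renumbering, $t_1,\dots,t_e$ is such a base for $\U$-almost all $i$. For these $i$, Hensel's lemma gives a unique $C_i$-homomorphism $M_i\to M_i[[z]]$ that is the identity modulo $z$ and sends $t_j$ to $t_j+z_j$ for $j\le e$. By the uniqueness in Hensel's lemma it is a shift. Taking ultraproducts coefficient by coefficient, we obtain a shift $E_z$ on $M=\prod M_i/\U\subseteq\KK$.

Its field of constants $C$ contains $k_0(x)$, so $\td(t/C)\le e$. A relation among $t_1,\dots,t_e$ over $C$ would also hold for $t_1+z_1,\dots,t_e+z_e$, so there is none. Thus $\td(t/C)=e$, and $t$ is algebraic over $C(t_1,\dots,t_e)$.

\smallskip\n{\bf step 4} The formal hypersurface.

Let $Q_i\in C_i[T]$ be given by Lemma \ref{aux} with $\epsilon=1/i$, and let $f\in M[[\zeta]]$ be the coefficientwise ultraproduct of the polynomials $Q_i(t+\zeta)$. Then $f$ has zero constant term and nonzero linear part. By Fact \ref{facts} ii) and 3), each coefficient of $Q_i(t+\zeta)$ has height at most
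$$h(Q_i)+\kappa_i\le2h(P_i)/i.$$
So the coefficients of $f$ lie in $K_0$. The shift on $M_i$ fixes the coefficients of $Q_i$, so $Q_i(t+\zeta)$ satisfies (\ref{horizontal}). Since $\theta$ has no constant term, the coefficient of a given monomial in (\ref{horizontal}) is a fixed polynomial identity among finitely many coefficients of $f$, $f^{E_y}$ and $\theta$. Hence $f$ satisfies (\ref{horizontal}) too.

Apply Proposition \ref{algebraize} to the field $K_0\cap\bar M$. It gives a finite tuple $u$ from $K_0\cap\bar C$ with $\td(t/k_0(u))<r$. Since $u$ lies in $K_0$, step 2 gives $\td(x/k_0(u,t))>0$. Since $u$ lies in $\bar C$, step 3 gives $\td(t/k_0(u,x))=e$. By Lemma \ref{cut}, $W$ splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by Noetherian induction that there is a finite union $Y^*$ of $m$-degenerate subvarieties of $Y$ such that $Y_{\le m}\setminus Y^*$ has bounded height. We may assume that $Y$ is irreducible of positive dimension. If $Y$ is $m$-degenerate, let $Y^*=Y$. If not, then either $\delta(Y)>m$, or $\delta(Y)=m$ and $Y$ does not split. By Lemma \ref{open} or Lemma \ref{bounded}, there is a nonempty open $U\subseteq Y$ such that $U_{\le m}$ is empty or has bounded height. Now apply the induction hypothesis to $Y\setminus U$.

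Statement iii) follows from Proposition \ref{unbounded}. Taking $Y'=Y^*$ in iii) shows that $Y^*=Y^{[m]}$, which gives i) and ii).
\end{proof}

\begin{Example}
Let $Y$ have dimension $d>0$, codimension $m$ and generic point $y$. Suppose that $\td(y/k)=n$ and that the tangent space $T_yY$ is generic in the Grassmannian over $k(y)$. Let $u$ be algebraic over $k(y)$ and let $Z$ be the locus of $y$ over $\bar{k(u)}$. Then $T_yZ$ is defined over $\bar{k(y)}$, so it meets $T_yY$ in dimension $\max(0,d-\td(u/k))$. The locus of $y$ over $\bar{K(u)}$ lies in $Y\cap Z$ and has dimension $d-\td(u/K)$. Hence $Y$ does not split, and $Y^{[m]}$ is a proper closed subset of $Y$.
\end{Example}

\section{The Bounded Height Conjecture}\label{BHC}

For a subvariety of an algebraic torus, Bombieri, Masser and Zannier \cite{bmz} considered the union of its unexpectedly large intersections with cosets of subtori. They proved that this union is closed. They conjectured that, outside it, the intersections with algebraic subgroups of complementary dimension have bounded height, and Habegger \cite{habegger} proved this. In the analogy set up in \cite{cgmm}, varieties defined over $k$ take the place of subgroups. The place of cosets is taken by the {\em quasi-constant} varieties, those defined over a subfield of $K$ of transcendence degree at most $1$ over $k$.

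\begin{Definition}
Let $Y\subseteq K^n$ be a variety of codimension $m$. A subvariety $W\subseteq Y$ is {\em anomalous} if it lies in a quasi-constant variety $Z$ with
$$\dim W>\max(0,\dim Z-m).$$
Let $Y^a$ be the union of the anomalous subvarieties of $Y$.
\end{Definition}

\begin{Conjecture}[Chatzidakis--Ghioca--Masser--Maurin \cite{cgmm}]\label{conj}
If $Y\subseteq K^n$ is a variety of codimension $m$, then $Y_{\le m}\setminus Y^a$ has bounded height.
\end{Conjecture}

This is trivial when $\dim Y$ is $0$ or $n$. The next two theorems deal with all other dimensions.

\begin{Theorem}\label{true}
Conjecture \ref{conj} holds for curves and for hypersurfaces, for all $n$ and in every characteristic. In particular, if a curve in $K^n$ lies in no quasi-constant hypersurface, then each of its points of sufficiently large height has coordinates that are algebraically independent over $k$.
\end{Theorem}

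\begin{proof}
{\bf case 1} $Y$ is a curve, so $m=n-1$.

If $Y$ is not $m$-degenerate, then $Y^{[m]}$ is empty and Theorem \ref{main} applies. Suppose $Y$ is $m$-degenerate, with generic point $y$. It suffices to find a quasi-constant $Z\ne K^n$ containing $Y$, for then $Y^a=Y$. If $\delta(Y)<m$, take the locus of $y$ over $k$. If $Y$ splits, a witness $u$ has $\td(u/K)=0<\td(u/k)$. So some $a\in K\setminus k$ is algebraic over $k(y)$. Then $\td(y/k(a))<n$, and we take the locus of $y$ over $\bar{k(a)}$.

\smallskip\n{\bf case 2} $Y$ is a hypersurface, so $m=1$.

By Noetherian induction it suffices to find, in each subvariety $W\subseteq Y$, a nonempty open $U$ such that $U_{\le1}\setminus Y^a$ has bounded height. If $W$ is not $1$-degenerate, Theorem \ref{main} provides one. If $\dim W>0$ and $\delta(W)=0$, then $W$ is defined over $k$ and is anomalous.

It remains to consider the case where $\delta(W)=1$ and $W$ splits, with witness $u$. Here
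$$\td(w/k(u))=\dim W+1-\td(u/k)\le\dim W-\td(u/K)=\td(w/K(u)).$$
Therefore the locus $Z$ of $w$ over $\bar{k(u)}$ is also its locus over $\bar{K(u)}$. It has positive dimension and is contained in $W$. Write $Z=Z_c$, where $c$ is the tuple of coefficients of equations for $Z$ over $\bar{k(u)}$. As $c$ is algebraic over $k(w)$, the pair $(w,c)$ lies in a constructible set $\Gamma$, defined over $k$, whose projection to $\A^n$ has finite fibers. Consider the following condition on $P$: for some $c'$ with $(P,c')\in\Gamma$, the set $Z_{c'}$ is a variety of positive dimension and $P\in Z_{c'}\subseteq W$. This condition is constructible over $K$ and holds at $w$. So it holds on a nonempty open $U\subseteq W$. If $P\in U_{\le1}$, then $Z_{c'}$ is defined over $\bar{k(P)}$, so it is quasi-constant and hence anomalous. Thus $U_{\le1}\subseteq Y^a$.
\end{proof}

\begin{Theorem}\label{false}
Let $d,m\ge2$, let $n=d+m$, and suppose $r\ge2+d(m-1)$. In every characteristic, Conjecture \ref{conj} fails for some affine linear space $Y\subset K^n$ of dimension $d$.
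\end{Theorem}

Let $Y=Y_1\times Y_2$, where $Y_1\subset K^2$ is the line $y=t_1x+t_2$ and $Y_2\subset K^{d-1}\times K^{m-1}$ is the graph $y'=Ax'+b$. The entries of the matrix $A$ and the vector $b$ are distinct elements of $\{t_3,\dots,t_r\}$, with $A_{11}=t_3$ and $b_1=t_4$. Put $\gamma_1=(t_1,t_2)$, $\gamma_2=(A,b)$ and $\gamma=(\gamma_1,\gamma_2)$. We first locate the anomalous points.

\begin{Lemma}\label{locate}
If $(P_1,P_2)\in Y^a$, then $P_1$ is algebraic over $k(\gamma_1)$ or $P_2$ is algebraic over $k(\gamma_2)$.
\end{Lemma}

\begin{proof}
For $P_i\in Y_i$ let $\Lambda(P_i)$ be the set of all values of the parameters $\gamma_i$ for which the corresponding graph contains $P_i$. For $P=(P_1,P_2)$ let $\Lambda(P)=\Lambda(P_1)\times\Lambda(P_2)$. This is an affine linear space of codimension $m$ through $\gamma$. We need the following remark.

\medskip\n $(\dagger)$ {\em Suppose the locus of $\gamma_i$ over an algebraically closed $k'\subseteq K$ is a hypersurface $H_i$. Then at most one $P_i\in Y_i$ satisfies $\Lambda(P_i)\subseteq H_i$, and its coordinates lie in $k'(\gamma_i)$.}

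\medskip\n We check this for $i=2$; the other case is the same. The hypersurface is smooth at $\gamma_2$, so the differential of its equation there is nonzero. If $H_2$ contains $\Lambda(x',y')$, this differential has the form $\sum_j\lambda_j(db_j+\sum_lx'_l\,dA_{jl})$. Ratios of its coefficients then give $x'$, and $x'$ gives $y'$.

Now let $(P_1,P_2)\in W\subseteq Y\cap Z$, where $\dim W>\max(0,\dim Z-m)$ and $Z$ is defined over an algebraically closed $k_1\supseteq k$ of transcendence degree at most $1$ over $k$. Let $w$ be generic in $W$ over $K$ and let $\ell$ be the length of $\gamma$. Since $\gamma\in\Lambda(w)$,
\begin{align*}
\ell-m\ge\td(\gamma/k_1(w))&=\td(\gamma/k_1)+\td(w/k_1(\gamma))-\td(w/k_1)\\
&\ge\td(\gamma/k_1)+\dim W-\dim Z>\td(\gamma/k_1)-m.
\end{align*}
But $\td(\gamma/k_1)\ge\ell-1$. So the locus $H$ of $\gamma$ over $k_1$ is a hypersurface, and $\gamma$ is generic in $\Lambda(w)$ over $k_1(w)$. Hence $\Lambda(w)\subseteq H$. Solving the equations of $\Lambda(w)$ for the constant terms shows that this is a closed condition on $w$. Thus $\Lambda(P')\subseteq H$ for all $P'\in W$.

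\smallskip\n{\bf case 1} Some $\gamma_i$ is algebraically dependent over $k_1$.

Then $k_1\subseteq\bar{k(\gamma_i)}$, and $H$ is the product of an affine space with the locus of $\gamma_i$ over $k_1$. By $(\dagger)$, $P_i$ is algebraic over $k(\gamma_i)$.

\smallskip\n{\bf case 2} Each $\gamma_i$ is algebraically independent over $k_1$.

The fiber of $H$ over $\gamma_1$ is then a proper closed set. Its only component through $\gamma_2$ is the locus $H_2$ of $\gamma_2$ over $\bar{k_1(\gamma_1)}$, which is a hypersurface. So $\Lambda(P'_2)\subseteq H_2$ for all $(P_1',P_2')\in W$. By $(\dagger)$, $P_2'$ is constant on $W$. By symmetry so is $P_1'$, contradicting $\dim W>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{false}]
For $N\ge1$ choose $x\in K$ with
$$(t_1x+t_2)^N=t_3x^N+t_4.$$
The polynomial $(T_1X+T_2)^N-T_3X^N-T_4$ is irreducible and has degree $N$ both in $X$ and in $T$, so $h(x)=1$. Let $y=t_1x+t_2$, $x'=(x^N,0,\dots,0)$ and $y'=Ax'+b$. Put $P_1=(x,y)$, $P_2=(x',y')$ and $P=(P_1,P_2)\in Y$. Since $y'_1=y^N$, the field $k(P)$ is generated by the $m$ elements $x,y,y'_2,\dots,y'_{m-1}$. Thus $P\in Y_{\le m}$, and $h(P)\ge h(x^N)=N$.

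If $P_1$ were algebraic over $k(\gamma_1)$, then $t_4=y^N-t_3x^N$ would be algebraic over $k(t_1,t_2,t_3)$. If $P_2$ were algebraic over $k(\gamma_2)$, then $x$ and $y$ would be too, and $t_2=y-t_1x$ would be algebraic over $k(t_1,\gamma_2)$. Both are impossible, so $P\notin Y^a$ by Lemma \ref{locate}.
\end{proof}

Theorem \ref{main} explains this example. The variety $Y$ splits, and the witness is its projection to $K^2$, whose image is the line $Y_1$. Quasi-constant varieties detect algebraic functions over $k$ that become constant on a subvariety. They can miss tuples of functions that only become dependent.

Because it passes through an ultraproduct, our argument gives no explicit bound in Theorem \ref{main} ii). Can the bound be taken polynomial in the degree of the locus of $(y,t)$ over $k$, where $y$ is a generic point of $Y$?

\end{document}
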